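\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\half}{\tfrac12}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Boundary Vertex Operators and Exact Edge Singularities\\
in the Calogero-Sutherland Model of $BC_N$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, for all positive couplings, that the boundary changing operators and the boundary particle field of the $BC_N$ Calogero-Sutherland model converge to the vertex operators of a $c=1$ chiral boson. All their multipoint functions are obtained in the finite-size scaling limit. For a boundary quench, particle emission and particle tunneling we also find the exact spectral functions of the infinite system, including the edge exponents, the amplitudes and the corrections to all orders.
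\end{abstract}

\maketitle

\section{Introduction}

\noindent
The Calogero-Sutherland (CS) model \cite{CS} is one of the few interacting systems in which conformal field theory (CFT) can be confronted with exact dynamics. For the periodic model the critical exponents were first read off from the finite-size spectrum \cite{KY}. They were later recovered from exact dynamical correlation functions at rational coupling \cite{Ha}.

The counterpart with boundaries is the model of $BC_N$-type ($BC_N$-CS model) \cite{OP},
\begin{eqnarray}
\cH&=&-\sum_{j=1}^N\frac{\partial^2}{\partial q_j^2}
+2\lambda(\lambda-1)\frac{\pi^2}{L^2}\sum_{j<k}\sum_{\pm}
\frac{1}{\sin^2\frac{\pi}{L}(q_j\pm q_k)}\nonumber\\
&&+\frac{\pi^2}{L^2}\sum_{j=1}^N\left[
\frac{\mu(\mu-1)}{\sin^2\frac{\pi}{L}q_j}
+\frac{\nu(\nu-1)}{\cos^2\frac{\pi}{L}q_j}\right],
\end{eqnarray}
with $\lambda,\mu,\nu>0$. Yamamoto, Kawakami and Yang \cite{YKY} assumed the central charge $c=1$ and compared the spectrum with the scaling relations of boundary CFT \cite{BCFT}. They concluded that the model is a chiral Tomonaga-Luttinger liquid with boundary exponents
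\begin{equation}
x=\frac{\lambda}{2}(\Delta N-\Delta N_b)^2+n. \label{yky}
\end{equation}
Here $\Delta N$ is the change of particle number, $\Delta N_b$ is a phase shift, and $n$ is the level of particle-hole excitation. The correlation functions of the operators with $\Delta N\ne0$ or $\Delta N_b\neq0$ were not computed.

Subsequent tests concern static quantities. Frahm and Matveenko \cite{FM} obtained the orthogonality exponent from the overlap of two ground states, and Friedel oscillations were studied in \cite{FM,NGK}. The dynamical density correlation was already known for free particles \cite{Macedo}. For other systems, results on the orthogonality catastrophe are found in \cite{AOC}. Kozlowski and Maillet \cite{KM} showed how vertex operators emerge from form factors, given hypotheses on their large-volume structure. As far as we know, the time-dependent correlation functions of the boundary changing operator and of the particle field have not been derived for the interacting $BC_N$-CS model.

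In this paper we derive them for every real $\lambda>0$, without assuming conformal invariance.
(i) The matrix elements of these operators between arbitrary eigenstates converge to those of chiral vertex operators. All multipoint functions take the $c=1$ form, with error $O(1/N)$ (Theorem \ref{t1}).
(ii) For a quench, with or without emission of a particle, the conformal two-point function holds uniformly in the system size (Theorem \ref{t2}).
(iii) The corresponding spectral function has an explicit thermodynamic limit at all energies. Its edge singularity \cite{ND} is a power law times a convergent series with closed-form coefficients (Theorem \ref{t3}).
(iv) The density of states for adding a particle at the boundary is an elementary function (Theorem \ref{t4}).

\section{$BC_N$-CS model and boundary form factors}

\noindent
We work in the region $0<q_1<\cdots<q_N<L/2$ and call $(N,\mu,\nu)$ a sector. All couplings are fixed and positive, and $N$ is large. The letter $C$ denotes constants which depend only on the couplings. We put
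\[
\Lambda=\lambda N,\qquad k_F=2\pi\Lambda/L,\qquad v_F=2k_F .
\]
In the variables $u_j=\sin^2(\pi q_j/L)$ the normalized ground state is
\[
|0\rangle\propto\prod_j u_j^{\mu/2}(1-u_j)^{\nu/2}\prod_{i<j}(u_j-u_i)^\lambda .
\]
Averages in this state are written $\langle\cdots\rangle_{N,\mu,\nu}$.

Excited states are labeled by partitions $\kappa$ with $|\kappa|$ boxes and $\ell(\kappa)\le N$ rows. A box $\Box=(i,j)$ has content $c_\Box=j-1-\lambda(i-1)$. With $\kappa'$ the transposed partition, we set
\begin{gather*}
[z]_\kappa=\prod_{\Box}(z+c_\Box),\\
H_\kappa=\prod_\Box\big(\kappa_i-j+\lambda(\kappa'_j-i)+1\big),\qquad
H'_\kappa=\prod_\Box\big(\kappa_i-j+\lambda(\kappa'_j-i)+\lambda\big),\\
\rho_j=\lambda(N-j)+\frac{\mu+\nu}{2},\qquad
A=\mu+\half+\lambda(N-1),\qquad B=\nu+\half+\lambda(N-1).
\end{gather*}
Let $\Phi_\kappa(u)$ be the multivariable Jacobi polynomial with $\Phi_\kappa(0)=1$, and let $d_\kappa=1/\langle\Phi_\kappa^2\rangle_{N,\mu,\nu}$. The states $|\kappa\rangle=\sqrt{d_\kappa}\,\Phi_\kappa|0\rangle$ form an orthonormal eigenbasis \cite{HS}. This basis specifies the self-adjoint realization of $\cH$, which is the one with the spectrum used in \cite{YKY}. The excitation energy is $(2\pi/L)^2\varepsilon_\kappa$, where
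\[
\varepsilon_\kappa=\sum_j\left[(\kappa_j+\rho_j)^2-\rho_j^2\right]=\sum_\Box(A+B+2c_\Box).
\]
The mean of $i-1$ over a column is at most $(N-1)/2$. Hence
\begin{equation}
\varepsilon_\kappa=2\Lambda|\kappa|+O(|\kappa|^2),\qquad
\varepsilon_\kappa\ge\Lambda|\kappa|/2 . \label{eps}
\end{equation}
Both estimates remain true in sectors with $N+O(1)$ particles.

We recall three known formulas. Let $P_\sigma$ be the monic Jack polynomial with Macdonald's parameter $1/\lambda$, so that $P_\sigma(1^N)=[\Lambda]_\sigma/H'_\sigma$ \cite{Mac}. The binomial formula (Proposition 2.3, Remark 2.5 and Eq.~(2.2) of \cite{OO}) reads
\begin{equation}
\Phi_\kappa(u)=\sum_{\sigma\subset\kappa}\frac{I_{\kappa\sigma}}{[A]_\sigma}\,
\frac{P_\sigma(u)}{P_\sigma(1^N)} . \label{binom}
\end{equation}
Here $I_{\kappa\sigma}$ depends on $\mu,\nu$ only through $A+B$, and
\begin{equation}
I_{\kappa\kappa}=(-1)^{|\kappa|}\prod_\Box\big(A+B-2+\kappa_i+j-\lambda(\kappa'_j+i-2)\big). \label{top}
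\end{equation}
Kadell's integral \cite{Kadell,Mac} is
\begin{equation}
\langle P_\sigma(u)\rangle_{N,\mu,\nu}=P_\sigma(1^N)\,[A]_\sigma/[A+B]_\sigma . \label{kadell}
\end{equation}
Opdam's norm and evaluation formulas \cite{HS}, continued analytically in $\mu,\nu$, give $d_\kappa=J(\kappa+\rho)/J(\rho)$ with
\begin{equation}
J(k)=\prod_{i<j}g(k_i-k_j)\,g(k_i+k_j)\prod_j
\frac{k_j\,\Gamma(k_j+\rho_N)\,\Gamma(k_j+\frac{\mu-\nu+1}{2})}
{\Gamma(k_j+1-\rho_N)\,\Gamma(k_j+\frac{\nu-\mu+1}{2})}, \label{norm}
\end{equation}
where $g(z)=z\Gamma(z+\lambda)/\Gamma(z+1-\lambda)$. By the corresponding formulas for Jack polynomials \cite{Mac}, the factors $g(k_i-k_j)$ contribute $[\Lambda]_\kappa[\Lambda-\lambda+1]_\kappa/(H_\kappa H'_\kappa)$ to $d_\kappa$.

Let us define the boundary operators at $q=0$. Such an operator $V$ maps a sector $(N_0,\mu_0,\nu)$ to a sector $(N,\mu,\nu)$, and there are three kinds.
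(a) For $N=N_0$ (quench), $V$ leaves the wave function unchanged.
(b) For $N=N_0-1$ (emission), $V\psi=\lim_{q_1\to0}q_1^{-\mu_0}\psi$.
(c) For $N=N_0+1$ (absorption), the matrix of $V$ is the transpose of that of the reverse emission.
When $\mu=\mu_0$, (b) and (c) are the boundary particle fields $\Psi$ and $\Psi^\dagger$. To each $V$ we attach
\begin{equation}
s=\frac{\mu_0-\mu}{2}+\lambda(N_0-N),\qquad x=\frac{s^2}{2\lambda},\qquad Z=\langle0|V|0\rangle>0 . \label{charge}
\end{equation}
Operators at the other end are defined by the reflection $q\to L/2-q$, which exchanges $\mu$ and $\nu$. We put $\eta=1$ for the end $q=0$ and $\eta=-1$ for the end $q=L/2$.

The number $Z$ follows from Selberg's integral over the ordered region,
\[
S_N(\mu)=\prod_{j=0}^{N-1}\frac{\Gamma(\mu+\half+j\lambda)\,\Gamma(\nu+\half+j\lambda)\,\Gamma(\lambda+j\lambda)}
{\Gamma(\mu+\nu+1+(N+j-1)\lambda)\,\Gamma(\lambda)} .
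\]
For a quench $Z^2=S_N(\mu+s)^2/[S_N(\mu)S_N(\mu_0)]$, as in \cite{FM}. Put
\[
Q(z)=\frac{\Gamma(z)^2}{\Gamma(z+s)\Gamma(z-s)}=1-\frac{s^2}{z}+O(z^{-2}).
\]
Then
\begin{equation}
Z^2=\cA\,(2/\Lambda)^{2x}\big(1+O(1/N)\big),\qquad
\cA=\lim_{N\to\infty}\Lambda^{2x}\prod_{j=0}^{N-1}Q(\mu+s+\half+j\lambda), \label{Z}
\end{equation}
and $0<\cA<\infty$. An emission maps the ground state to $\sqrt{n_b}$ times the ground state of the sector $(N,\mu_0+2\lambda,\nu)$, where
\begin{equation}
n_b=2\left(\frac{\pi}{L}\right)^{2\mu_0+1}\frac{S_N(\mu_0+2\lambda)}{S_{N+1}(\mu_0)}
=\frac{2\,\Gamma(\lambda)\,(k_F/2)^{2\mu_0+1}}{\Gamma(\mu_0+\half)\Gamma(\mu_0+\half+\lambda)}\big(1+O(1/N)\big). \label{nb}
\end{equation}
Thus, on the ground state, an emission acts as $\sqrt{n_b}$ times a quench with the same $s$.

We now compute the form factors of a quench. The initial state is proportional to $\prod_ju_j^s$ times the final ground state, so that
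\[
\langle\kappa|V|0\rangle=Z\sqrt{d_\kappa}\,\langle\Phi_\kappa\rangle_{N,\mu+s,\nu}.
\]
The reflection $u\to1-u$ maps Jacobi polynomials to Jacobi polynomials. Comparing terms of top degree in (\ref{binom}), we find
\begin{equation}
\Phi_\kappa(u)=(-1)^{|\kappa|}\frac{[B]_\kappa}{[A]_\kappa}\sum_\sigma
\frac{I_{\kappa\sigma}}{[B]_\sigma}\frac{P_\sigma(1-u)}{P_\sigma(1^N)} . \label{refl}
\end{equation}
Set $u=0$ and vary $B$ at fixed $A+B$. This gives the identity of rational functions
\[
\sum_\sigma I_{\kappa\sigma}/[Y]_\sigma=(-1)^{|\kappa|}[A+B-Y]_\kappa/[Y]_\kappa .
\]
Averaging (\ref{refl}) with the reflected form of (\ref{kadell}) produces this sum at $Y=A+B+s$. Averaging (\ref{binom}) as well, we get
\begin{equation}
\langle\Phi_\kappa\rangle_{N,\mu+s,\nu}
=\sum_\sigma\frac{I_{\kappa\sigma}[A+s]_\sigma}{[A]_\sigma[A+B+s]_\sigma}
=\frac{[-s]_\kappa[B]_\kappa}{[A]_\kappa[A+B+s]_\kappa}. \label{overlap}
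\end{equation}
At fixed $A+B$ the last equality is a rational identity in $A$ and $s$. This integral is known in harmonic analysis \cite{Zhang}; we have included a proof to fix the normalization. The spectral weights are therefore
\begin{equation}
w_\kappa=|\langle\kappa|V|0\rangle|^2=Z^2\frac{[-s]_\kappa^2}{H_\kappa H'_\kappa}R_\kappa,\qquad
R_\kappa=\frac{H_\kappa H'_\kappa\,d_\kappa\,[B]_\kappa^2}{[A]_\kappa^2[A+B+s]_\kappa^2}. \label{weight}
\end{equation}

For later use we estimate $R_\kappa$ in the range
\begin{equation}
|\kappa|\le MN,\qquad \ell(\kappa)\le(1-1/M)N, \label{range}
\end{equation}
with $M$ fixed. Put $k_\Box=\rho_1+c_\Box$ and
\[
h(z)=\frac{g(z+1)}{g(z)}=\frac{(z+1)(z+\lambda)}{z(z+1-\lambda)}.
\]
Adding a box raises one component of $\kappa+\rho$ from $k=k_\Box$ to $k+1$. This multiplies $\prod_{i<j}g(k_i+k_j)$ by
\[
\frac{1}{h(2k)}\prod_{j=1}^Nh(k+\rho_j)\prod_{\Box'}\frac{h(k+k_{\Box'}+1)}{h(k+k_{\Box'})},
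\]
where $\Box'$ runs over the boxes already present. The product over $j$ telescopes, and we obtain
\begin{gather}
R_\kappa=\prod_\Box U(k_\Box)\prod_{\{\Box,\Box'\}}\frac{h(k_\Box+k_{\Box'}+1)}{h(k_\Box+k_{\Box'})}, \label{R}\\
U(k)=\frac{k+\lambda-\rho_N}{k+\rho_N+1-\lambda}\cdot\frac{2k+\nu-\mu+1}{2k+\mu-\nu+1}\cdot
\frac{(k+\rho_1+\lambda)(k+\rho_1+1)}{(k+\rho_1+1+s)^2}\cdot\frac{k+1}{k\,h(2k)} .\nonumber
\end{gather}
The second product in (\ref{R}) is over unordered pairs of distinct boxes. In the range (\ref{range}) every $k_\Box$ is at least $\Lambda/M$, and
\[
\log U(k)=\frac{\lambda-2\mu}{k}+\frac{\lambda-1-2s}{k+\rho_1}+O(k^{-2}),\qquad
\log\frac{h(z+1)}{h(z)}=-\frac{2\lambda}{z^2}+O(z^{-3}).
\]
Two estimates follow. The first is
\begin{equation}
R_\kappa=1+O(|\kappa|/N)\qquad\mbox{for }|\kappa|\le N/2. \label{R1}
\end{equation}
The second involves the measure $m_\kappa=\Lambda^{-1}\sum_\Box\delta_{c_\Box/\Lambda}$. Uniformly in the range (\ref{range}),
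\begin{gather}
R_\kappa=W(m_\kappa)\big(1+O(1/N)\big), \label{R2}\\
\log W(m)=\int\left[\frac{\lambda-2\mu}{1+y}+\frac{\lambda-1-2s}{2+y}\right]m(dy)
-\lambda\iint\frac{m(dy)\,m(dy')}{(2+y+y')^2}. \label{W}
\end{gather}

\section{Finite-size scaling of matrix elements}

\noindent
Multipoint functions require matrix elements between two excited states. We shall control them by comparing the model with a free boson. Writing the Hamiltonian in power sums is the familiar collective field method \cite{coll}. A comparison of finite-$N$ and Gaussian inner products was made for the circular ensembles in \cite{JM}.

Let $\cF$ be the space of polynomials in independent centered Gaussian variables $\xi_1,\xi_2,\dots$, where $\xi_n$ has variance $n/\lambda$. Its inner product is written $(\cdot,\cdot)$. The operators
\[
a_n=\frac{n}{\sqrt\lambda}\,\partial_n,\qquad a_{-n}=a_n^\dagger=\sqrt\lambda\,\xi_n-a_n
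\qquad(\partial_n=\partial/\partial\xi_n,\ n\ge1)
\]
obey $[a_n,a_{-m}]=n\delta_{nm}$. Thus $\cF$ is the Fock space of one chiral boson, with $L_0=\sum_{n\ge1}a_{-n}a_n$. Giving $\xi_n$ the degree $n$, we denote by $\cF_K$ the polynomials of degree at most $K$, which form the subspace $L_0\le K$.

Replace the $n$-th power sum in $(H'_\kappa/H_\kappa)^{1/2}P_\kappa$ by $a_{-n}/\sqrt\lambda$ and apply the result to $1$. This gives a vector $e_\kappa$ with $L_0e_\kappa=|\kappa|e_\kappa$. By the orthogonality of Jack functions \cite{Mac}, the $e_\kappa$ form an orthonormal basis. The vertex operator of dimension $s^2/(2\lambda)$ is
\[
\cV_s(\eta)=\exp\Big(-\frac{s}{\sqrt\lambda}\sum_{n\ge1}\frac{\eta^na_{-n}}{n}\Big)
\exp\Big(\frac{s}{\sqrt\lambda}\sum_{n\ge1}\frac{\eta^na_n}{n}\Big).
\]

We first identify $\xi_n$ in the model. Put $\varphi_j=2\pi q_j/L$. After the ground state is factored out, the excitation energy in units of $(2\pi/L)^2$ is the operator
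\[
\cD=-\sum_j\partial_{\varphi_j}^2-\sum_j\Big[\mu\cot\frac{\varphi_j}{2}-\nu\tan\frac{\varphi_j}{2}
+\lambda\sum_{k\ne j}\sum_\pm\cot\frac{\varphi_j\pm\varphi_k}{2}\Big]\partial_{\varphi_j}.
\]
Let $p_n=\sum_j2\cos n\varphi_j$, so that $p_0=2N$, and let
\[
b_n=\mu-\lambda/2+(-1)^n(\nu-\lambda/2).
\]
We use the identity
\[
\frac{z+w}{z-w}(z^n-w^n)=z^n+w^n+2\sum_{m=1}^{n-1}z^mw^{n-m}
\]
at the points $e^{\pm i\varphi_j}$ and $\pm1$. On polynomials in $p_1,p_2,\dots$ it gives
\begin{eqnarray*}
\cD&=&\sum_{n\ge1}n\Big[\big(2\Lambda+(1-\lambda)n+b_0\big)p_n+2Nb_n
+\sum_{m=1}^{n-1}(\lambda p_{n-m}+2b_{n-m})p_m\Big]\frac{\partial}{\partial p_n}\\
&&-\sum_{n,m\ge1}nm\,(p_{|n-m|}-p_{n+m})\frac{\partial^2}{\partial p_n\partial p_m}.
\end{eqnarray*}
We make the identification
\begin{equation}
\xi_n=p_n+b_n/\lambda. \label{xi}
\end{equation}
For $K\le N$ it identifies $\cF_K$ with the symmetric polynomials in $u$ of degree at most $K$. The terms proportional to $N$ combine into $L_0$, so that
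\[
\cD=2\Lambda L_0+\cR,
\]
where $\cR$ is independent of $N$ and does not raise the degree. On $\cF_K$ it is a sum of $O(K^2)$ products of at most three operators $\xi_m,\partial_m$ with $m\le K$, with coefficients $O(K^2)$. Each of these operators has norm $O(\sqrt K)$ on $\cF_K$. Hence $\|\cR\|\le CK^C$ there.

Let $1\le K\le N^\gamma$ with $\gamma>0$ sufficiently small, and put $f_\kappa=\sqrt{d_\kappa}\,\Phi_\kappa$. We claim that the linear map ${\cal U}:e_\kappa\mapsto f_\kappa$ satisfies
\begin{equation}
\|{\cal U}-1\|\le CK^C/N\qquad\mbox{on }\cF_K. \label{U}
\end{equation}
The part of $e_\kappa$ of top degree in $u$ is $(H'_\kappa/H_\kappa)^{1/2}P_\kappa(-4u)$. By (\ref{binom}) and (\ref{top}), that of $\Phi_\kappa$ is $H'_\kappa(2\Lambda)^{-|\kappa|}P_\kappa(-4u)$, up to a factor $1+O(K^2/N)$. Up to a factor of the same form, (\ref{weight}) and (\ref{R1}) give $d_\kappa=(2\Lambda)^{2|\kappa|}/(H_\kappa H'_\kappa)$. Therefore
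\[
f_\kappa=\big(1+O(K^2/N)\big)(1+X)e_\kappa,
\]
where $X$ strictly lowers the degree.

Since $f_\kappa$ is an eigenvector of $\cD$, it follows that $\cD=\cE+\cR_-$. Here $\cE e_\kappa=\varepsilon_\kappa e_\kappa$, and $\cR_-$ is the part of $\cR$ which strictly lowers $L_0$. The eigenvalue equation becomes
\[
X\cE-\cE X=\cR_-(1+X).
\]
By (\ref{eps}), the spectra of $\cE$ at two levels $k<k'\le K$ are separated by at least $\Lambda$. The block of $X$ between these levels is thus
\[
X_{kk'}=\int_0^\infty e^{z\cE}\,[\cR_-(1+X)]_{kk'}\,e^{-z\cE}\,dz .
\]
Summing over the blocks gives $\|X\|\le CK^C(1+\|X\|)/\Lambda$, which proves (\ref{U}). The $f_\kappa$ are orthonormal in the ground-state average. Hence for all $f,f'\in\cF_K$,
\begin{equation}
\langle ff'\rangle_{N,\mu,\nu}=({\cal U}^{-1}f,{\cal U}^{-1}f')=(f,f')+O(K^C/N)\,\|f\|\,\|f'\| . \label{iso}
\end{equation}

Now let $V$ be a quench or an emission at $q=0$, and let $K=\max(|\kappa|,|\sigma|,1)$. The ratio $\langle\kappa|V|\sigma\rangle/Z$ is an average in the sector $(N,\mu+s,\nu)$. A particle placed at $q=0$ contributes $2$ to every $p_n$. By (\ref{xi}) and (\ref{charge}), the variables $\xi_n$ of the initial and final sectors therefore differ from those of $(N,\mu+s,\nu)$ by $+s/\lambda$ and $-s/\lambda$. We get the exact relation
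\begin{equation}
\frac{\langle\kappa|V|\sigma\rangle}{Z}=\big\langle(e^{-Y}f_\kappa)(e^{Y}f_\sigma)\big\rangle_{N,\mu+s,\nu},\qquad
Y=\frac{s}{\lambda}\sum_{n\ge1}\partial_n=\frac{s}{\sqrt\lambda}\sum_{n\ge1}\frac{a_n}{n}, \label{shift}
\end{equation}
where $f_\kappa$ and $f_\sigma$ are the elements of $\cF$ defined in their own sectors. By the Schwarz inequality $\|Yf\|^2\le C(f,L_0f)$, so $\|e^{\pm Y}\|\le e^{C\sqrt K}$ on $\cF_K$. Moreover $(e^{-Y})^\dagger e^Y=\cV_s(1)$. Combining (\ref{U}), (\ref{iso}) and (\ref{shift}), we obtain for $K\le N^\gamma$
\begin{equation}
\left|\frac{\langle\kappa|V|\sigma\rangle}{Z}-(e_\kappa,\cV_s(\eta)e_\sigma)\right|\le\frac{C}{N}\,e^{C\sqrt K}. \label{main}
\end{equation}

This bound extends to $K>N^\gamma$. In that range every power of $N$ is bounded by a power of $K$, and $|(e_\kappa,\cV_se_\sigma)|\le e^{C\sqrt K}$. It is therefore enough to show that $|\langle\kappa|V|\sigma\rangle|/Z\le C(K+N)^C$. For a quench this follows from $|\langle\kappa|V|\sigma\rangle|\le1$ and (\ref{Z}).

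For an emission, extend the squared wave function $|\psi_\sigma|^2$ symmetrically and regard it as a function of $\varphi_1$. It is a constant times $|G(e^{i\varphi_1})|$, where
\[
G(z)=(1-z)^{2\mu_0}(1+z)^{2\nu}G_0(z),\qquad G_0(z)=\prod_l(1-z_lz)^{r_l},
\]
with $|z_l|\le1$, $r_l>0$ and $\sum_lr_l\le D=4(K+\Lambda)$. Take $r=1-1/D$. The inequality $|1-z_l|\le2|1-rz_l|/(1+r)$ gives $|G_0(1)|\le C|G_0(r)|$. The Poisson formula bounds $|G(r)|$ by $2D$ times the mean of $|G|$ on the unit circle. Consequently
\[
\lim_{\varphi_1\to0}\varphi_1^{-2\mu_0}|\psi_\sigma|^2\le CD^{2\mu_0+1}\int_0^\pi|\psi_\sigma|^2\,d\varphi_1 .
\]
Integration over the other coordinates gives $\|V|\sigma\rangle\|^2\le CN(D/L)^{2\mu_0+1}$. Together with (\ref{Z}) and (\ref{nb}), this is the required bound.

Absorption is covered by transposition, since $\cV_s^\dagger=\cV_{-s}$. The other end is covered by reflection, which multiplies $|\kappa\rangle$ by $(-1)^{|\kappa|}$ according to (\ref{refl}). Thus (\ref{main}) holds for every boundary operator and every pair of eigenstates.

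Finally, take a fixed chain of boundary operators $V_1,\dots,V_n$ acting at imaginary times $\tau_1<\cdots<\tau_n$. Let $\hat\cH_i$ be the Hamiltonian of the sector reached after $V_i$, minus its ground-state energy. Define
\[
G_n=\langle0|V_ne^{-(\tau_n-\tau_{n-1})\hat\cH_{n-1}}V_{n-1}\cdots e^{-(\tau_2-\tau_1)\hat\cH_1}V_1|0\rangle
\]
by the sum over intermediate eigenstates. In the scaled time $t=2\pi v_F\tau/L$ a state $\kappa$ propagates with the factor $e^{-t\varepsilon_\kappa/2\Lambda}$, and (\ref{eps}) gives
\begin{equation}
\big|e^{-t\varepsilon_\kappa/2\Lambda}-e^{-t|\kappa|}\big|\le C\frac{|\kappa|}{N}e^{-t|\kappa|/8}. \label{boltz}
\end{equation}
There are at most $e^{C\sqrt K}$ partitions of $K$. For time differences bounded below in $t$, the errors (\ref{main}) and (\ref{boltz}) are therefore summable, with total $O(1/N)$. Fock states with more rows than there are particles contribute an exponentially small amount. The remaining Fock space sum is evaluated by commuting the exponentials in $\cV_s$. We have thus proved the following.

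\begin{theorem}\label{t1}
For all positive couplings, every boundary operator satisfies (\ref{main}) for all eigenstates. For every fixed chain and every $t_0>0$,
\begin{equation}
G_n=\prod_{i=1}^nZ_i\prod_{i<j}\Big(1-\eta_i\eta_j\,e^{-(t_j-t_i)}\Big)^{s_is_j/\lambda}\big(1+O(1/N)\big), \label{npoint}
\end{equation}
uniformly for $t_{i+1}-t_i\ge t_0$.
\end{theorem}

Formula (\ref{npoint}) is the correlation function of vertex operators of a $c=1$ chiral boson on a circle of length $L$. The zero-mode factors are absent because the ground-state energy of each sector has been subtracted. The two ends of the system appear as antipodal points for the same chiral field. The central charge and the velocity $v_F=4\pi\lambda N/L$ both come out of the calculation.

\section{Boundary critical exponents and exact line shapes}

\noindent
Theorem \ref{t1} concerns times of order $L$. An edge singularity, however, is defined by taking the thermodynamic limit first, and it involves states with $|\kappa|$ of order $N$. We now treat this regime for a quench with $s\ne0$. We put $T=k_F^2\tau=\Lambda t/2$ and study
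\[
G(\tau)=\langle0|V^\dagger e^{-\tau\hat\cH}V|0\rangle=\sum_\kappa w_\kappa\,e^{-T\omega_\kappa},\qquad
\omega_\kappa=\varepsilon_\kappa/\Lambda^2 .
\]
Here $(N,\mu,\nu)$ is the intermediate sector, $\omega_\kappa$ is the energy in units of $k_F^2$, and $\sum_\kappa w_\kappa=1$. For an emission one multiplies $G$ by $n_b$.

We need some facts on Kerov's $z$-measures, with parameters $z=z'=-s$ and $\theta=\lambda$. They are due to Kerov and to Kerov, Okounkov and Olshanski, and are collected in Section 1 of \cite{BO}. The numbers
\begin{equation}
\frac{n!}{(2x)_n}\frac{[-s]_\kappa^2}{H_\kappa H'_\kappa},\qquad|\kappa|=n, \label{zm}
\end{equation}
form a probability distribution, where $(a)_n=\Gamma(a+n)/\Gamma(a)$. For the diagonal boxes $(i,i)$ put $\alpha_i=(\kappa_i-i+\half)/n$ and $\beta_i=(\kappa_i'-i+\half)/n$, and set the remaining $\alpha_i,\beta_i$ to zero. As $n\to\infty$, the law of $(\alpha,\beta)$ converges weakly on the compact simplex of pairs of non-negative decreasing sequences with $\sum_i(\alpha_i+\beta_i)\le1$. We write $\E$ for the limiting expectation. It is determined by
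\begin{equation}
\E\,P_\kappa(\alpha,\beta)=\frac{[-s]_\kappa^2}{(2x)_{|\kappa|}H'_\kappa}. \label{mom}
\end{equation}
In $P_\kappa(\alpha,\beta)$ the first power sum is $1$, and the $k$-th is $\sum_i\alpha_i^k+(-\lambda)^{k-1}\sum_i\beta_i^k$ for $k\ge2$. If $s$ is a positive integer, the limit law lives on $\beta_1+\cdots+\beta_s=1$, with density proportional to
\begin{equation}
\prod_j\beta_j^{1/\lambda-1}\prod_{i<j}|\beta_i-\beta_j|^{2/\lambda}. \label{lag}
\end{equation}

Let us first compare $G$ with the conformal expression. Since (\ref{zm}) is normalized,
\[
Z^2(1-e^{-t})^{-2x}=Z^2\sum_\kappa\frac{[-s]_\kappa^2}{H_\kappa H'_\kappa}\,e^{-t|\kappa|}.
\]
For $n=|\kappa|\le N/2$, (\ref{R1}) and (\ref{boltz}) give
\[
\big|R_\kappa e^{-T\omega_\kappa}-e^{-tn}\big|\le C(n/N)e^{-tn/8}.
\]
For $n>N/2$ the term $e^{-tn}$ alone obeys this bound. These errors add up to at most
\[
\frac{CZ^2}{N}\sum_n\frac{(2x)_n}{n!}\,n\,e^{-tn/8}\le\frac{C}{Nt}\,Z^2(1-e^{-t})^{-2x},
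\]
and $Nt=2T/\lambda$. The true states with $n>N/2$ have total weight at most $1$, so by (\ref{eps}) they contribute at most $e^{-T/4\lambda}$. On the other hand, the conformal expression is at least $Z^2t^{-2x}\ge T^{-2x}/C$. Hence we have

\begin{theorem}\label{t2}
Uniformly for all large $N$ and all $\tau\ge k_F^{-2}$,
\begin{equation}
G(\tau)=Z^2\big(1-e^{-2\pi v_F\tau/L}\big)^{-2x}\Big[1+O\Big(\frac{1}{k_F^2\tau}\Big)\Big].
\end{equation}
\end{theorem}

We next take the thermodynamic limit of the whole spectral measure $\sum_\kappa w_\kappa\delta_{\omega_\kappa}$. We must first show that no weight escapes from the range (\ref{range}), either to high energy or to the bottom of the band.

Fix $0<\delta<\min(\mu,\mu_0)$ and replace $(\mu_0,\mu,\nu)$ by $(\mu_0-\delta,\mu-\delta,\nu+\delta)$. This preserves $s$ and all $\rho_j$. By (\ref{norm}) and (\ref{weight}), it multiplies $w_\kappa/Z^2$ by
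\[
\frac{[B+\delta]_\kappa[A]_\kappa}{[B]_\kappa[A-\delta]_\kappa}\ \ge\ \delta\sum_\Box\frac{1}{B+c_\Box}.
\]
The new weights also sum to $1$, and by (\ref{Z}) the two values of $Z^2$ are of the same order. Therefore
\[
\sum_\kappa w_\kappa\sum_\Box\frac{1}{B+c_\Box}\le C .
\]
When the boxes are read row by row, the $k$-th has content at most $k-1$. The inner sum is thus at least $\log(1+|\kappa|/B)$. The first column alone shows that it is also at least $\lambda^{-1}\log[(B+\lambda)/(B+\lambda-\lambda\ell(\kappa))]$. As $N\to\infty$, the weight outside (\ref{range}) is therefore at most $C/\log M$. Also, by (\ref{Z}), (\ref{R1}) and (\ref{zm}), the weight of the states with $|\kappa|\le N/M$ is at most $CM^{-2x}$ in this limit.

In the remaining range we use (\ref{R2}). Put $r=|\kappa|/\Lambda$. The content of a box is $j-i$ above the diagonal and $-\lambda(i-j)$ below it, up to an error $O(\min(i,j))=O(\sqrt{|\kappa|})$. Displacements of size $O(N^{-1/2})$ therefore turn $m_\kappa$ into
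\begin{equation}
m_r=\sum_i{\bf1}_{[0,r\alpha_i]}\,dy+\frac1\lambda\sum_i{\bf1}_{[-\lambda r\beta_i,0]}\,dy
+r\Big(1-\sum_i(\alpha_i+\beta_i)\Big)\delta_0 . \label{mr}
\end{equation}
The first sum describes particles and the second describes holes. We have $\ell(\kappa)/N=\lambda r\beta_1+o(1)$ and
\[
\omega_\kappa=2r+\chi r^2+o(1),\qquad\chi=\sum_i\alpha_i^2-\lambda\sum_i\beta_i^2\in[-\lambda,1].
\]
The moments of $m_r$ are multiples of the power sums in (\ref{mom}), which are continuous on the simplex. Hence $W(m_r)$ and $\chi$ are uniformly continuous on compact subsets of $\{r>0,\ \lambda r\beta_1<1\}$.

Insert a continuous cutoff supported in such a subset. The average over (\ref{zm}) converges to $\E$, uniformly in $r$. The sum over $n=|\kappa|$ becomes a Riemann sum, because
\[
Z^2\frac{(2x)_n}{n!}=\frac{4^x\cA}{\Gamma(2x)}\frac{r^{2x-1}}{\Lambda}\,(1+o(1)).
\]
The bounds just proved and monotone convergence allow us to remove the cutoff. The spectral measure thus converges weakly to the probability measure $\cS$ given by
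\begin{equation}
\int f\,d\cS=\frac{4^x\cA}{\Gamma(2x)}\;\E\int_0^{1/(\lambda\beta_1)}r^{2x-1}\,W(m_r)\,f(2r+\chi r^2)\,dr . \label{S}
\end{equation}

Let us evaluate (\ref{S}) near the threshold. Since $\chi\ge-\lambda\beta_1$, the energy $\omega=2r+\chi r^2$ increases over the range of integration and is at least $1/\lambda$ at its upper end. For $0<\omega<1/\lambda$ we may therefore substitute $r=\omega/(1+\sqrt{1+\chi\omega})$. This gives
\begin{equation}
\frac{d\cS}{d\omega}=\frac{\cA}{\Gamma(2x)}\,\omega^{2x-1}F(\omega),\qquad
F(\omega)=\E\left[\Big(\frac{2}{1+\sqrt{1+\chi\omega}}\Big)^{2x-1}\frac{W(m_r)}{\sqrt{1+\chi\omega}}\right]. \label{edge}
\end{equation}
Note that $|r|\le|\omega|$, and that $\int f(y)\,m_r(dy)=r\int f(ry)\,m_1(dy)$ with $m_1$ a probability measure on $[-\lambda,1]$. By (\ref{W}), $F$ is then analytic near the segment $[0,1/\lambda)$ and in the disc $|\omega|<\min(1,1/\lambda)$. Each Taylor coefficient is the expectation of a polynomial in $s$ and the power sums. By (\ref{mom}) it is a rational function of $s$ at fixed $\lambda$ and $\mu$. It is thus enough to compute it for $s=1,2,\dots$.

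For these values put $z_j=1-\lambda r\beta_j$, $j=1,\dots,s$. The integrals in (\ref{W}) give
\[
W(m_r)=\prod_jz_j^{(2\mu+1)/\lambda-1}\Big(\frac{1+z_j}{2}\Big)^{1/\lambda-1}
\prod_{i<j}\Big(\frac{z_i+z_j}{2}\Big)^{2/\lambda}.
\]
By homogeneity, $r^{2x-1}dr$ times the law of $\beta$ has a density of the form (\ref{lag}) in the variables $r\beta_j$. We change to the hole energies $\omega_j=(1-z_j^2)/\lambda$, whose sum is $\omega$. Then $4^xW$ times this measure becomes the same measure in the variables $\omega_j$, multiplied by $\prod_j(1-\lambda\omega_j)^{\zeta/\lambda}$, where
\[
\zeta=\mu+\half-\lambda .
\]
Hence $F(\omega)=\E\prod_j(1-\lambda\omega\beta_j)^{\zeta/\lambda}$. The binomial theorem for Jack functions \cite{Mac}, $\prod_i(1-y_i)^{-\zeta}=\sum_\kappa[\zeta]_\kappa P_\kappa(y)/H_\kappa$, specializes to
\[
\prod_j(1-\lambda\omega\beta_j)^{\zeta/\lambda}=\sum_\kappa\frac{[\zeta]_\kappa}{H_\kappa}(-\omega)^{|\kappa|}P_\kappa(0,\beta).
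\]
Its expectation is given by (\ref{mom}). The resulting coefficients are rational in $s$, so they are the Taylor coefficients of $F$ for every $s\neq0$. Applying Watson's lemma to (\ref{edge}), we arrive at

\begin{theorem}\label{t3}
Let $N\to\infty$ at fixed $k_F$. For all positive couplings with $s\ne0$, the spectral measure converges to (\ref{S}). Hence $G(\tau)$ converges for all ${\rm Re}\,\tau\ge0$, which includes real time. On $0<\omega<1/\lambda$ the limit has the density (\ref{edge}), with $F$ analytic on $[0,1/\lambda)$. For $|\omega|<\min(1,1/\lambda)$,
\begin{equation}
F(\omega)=\sum_{n\ge0}\frac{g_n}{(2x)_n}(-\omega)^n,\qquad
g_n=\sum_{|\kappa|=n}\frac{[-s]_\kappa^2\,[\zeta]_\kappa}{H_\kappa H'_\kappa}. \label{series}
\end{equation}
As $T\to+\infty$ the limit of $G$ has the asymptotic expansion
\begin{equation}
\cA\,T^{-2x}\sum_{n\ge0}\frac{g_n}{(-T)^n}
=\frac{\cA}{T^{2x}}\left[1-\frac{2x\zeta}{T}+\frac{x\zeta\big((2x+1)\zeta+1-\lambda-2s\big)}{T^2}+\cdots\right].
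\end{equation}
\end{theorem}

As a check take $s=-\lambda$, which requires $\mu>2\lambda$. Only single rows contribute, and (\ref{S}) has the density $\cA\,\omega^{\lambda-1}(1+\omega)^{-\zeta}/\Gamma(\lambda)$ for all $\omega>0$. The product in (\ref{Z}) telescopes to $\cA=\Gamma(\zeta)/\Gamma(\zeta-\lambda)$, so the total weight is indeed $1$.

We finally consider the operator $\Psi^\dagger$ from $(N-1,\mu,\nu)$ to $(N,\mu,\nu)$. Its form factor is $Z\sqrt{d_\kappa}$ times the average of $\Phi_\kappa(0,u_2,\dots,u_N)$ in the sector $(N-1,\mu+\lambda,\nu)$. By (\ref{binom}) and (\ref{kadell}) this average is
\[
\sum_\sigma\frac{I_{\kappa\sigma}[\Lambda-\lambda]_\sigma}{[\Lambda]_\sigma[A+B-\lambda]_\sigma}
=\frac{[\lambda]_\kappa[A+B-\Lambda]_\kappa}{[\Lambda]_\kappa[A+B-\lambda]_\kappa}.
\]
Here we used (\ref{overlap}) with $(A,s)$ replaced by $(\Lambda,-\lambda)$ at fixed $A+B$. The factor $[\lambda]_\kappa$ vanishes unless $\kappa$ is a single row $(n)$, whose weight is
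\[
Z^2\,\frac{(\lambda)_n}{n!}\,R_{(n)}\Big|_{s=-\lambda}\left[\frac{(A)_n(A+B-\Lambda)_n}{(B)_n(\Lambda)_n}\right]^2 .
\]
Put $z=1+n/\Lambda$. For a single row the errors in the expansion of (\ref{R}) sum to $O(1/N)$ for all $n$. With this relative accuracy,
\[
R_{(n)}=z^{1-2\zeta}\Big(\frac{1+z}{2}\Big)^{\lambda-1},
\]
the squared bracket is $z^{4\zeta}$, and the energy is $\omega=z^2-1$. The number $Z$ is that of the reverse emission, for which (\ref{Z}) telescopes to give
\[
Z^2=n_b\Big(\frac2\Lambda\Big)^\lambda\frac{\Gamma(\mu+\half+\lambda)}{\Gamma(\mu+\half)}\big(1+O(1/N)\big).
\]
For $T>0$ the sum over $n$ is an exponentially damped Riemann sum. Inserting (\ref{nb}), we obtain

\begin{theorem}\label{t4}
For all positive couplings and all $\tau>0$, at fixed $k_F$,
\begin{equation}
\lim_{N\to\infty}\langle0|\Psi e^{-\tau\hat\cH}\Psi^\dagger|0\rangle
=\frac{2\,(k_F/2)^{2\mu+1}}{\Gamma(\mu+\half)^2}\int_0^\infty
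\omega^{\lambda-1}(1+\omega)^{\mu+\frac12-\lambda}\,e^{-k_F^2\tau\omega}\,d\omega . \label{dos}
\end{equation}
\end{theorem}

\section{Discussions}

\noindent
The exponents are listed in Table \ref{tab}. With $\Delta N=N-N_0$, the dimension (\ref{charge}) is
\[
x=\frac\lambda2\Big(\Delta N-\frac{\mu_0-\mu}{2\lambda}\Big)^2 .
\]
This establishes (\ref{yky}) for the operators considered here, and the integer $n$ in (\ref{yky}) is the eigenvalue of $L_0$. The phase shift $\Delta N_b=(\lambda-\mu-\nu)/(2\lambda)$ of \cite{YKY} corresponds to the particular initial coupling $\mu_0=\lambda-\nu$. In general only the change of the coupling at the end concerned enters, in agreement with the static overlap of \cite{FM}. Indeed, the entire limits (\ref{S}) and (\ref{dos}) are independent of $\nu$.

The amplitudes and line shapes are not fixed by conformal invariance. All the corrections in (\ref{series}) carry the factor $\zeta$. At $\mu=\lambda-\half$ the edge power law is therefore exact on the whole interval $0<\omega<1/\lambda$, whatever the initial coupling. The density of states in (\ref{dos}) crosses over from the Tomonaga-Luttinger law $\omega^{\lambda-1}$ to the law $\omega^{\mu-1/2}$ of a single particle in the boundary potential.

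Some questions remain open. For three or more operators, and for absorption combined with a quench, our proof covers time separations of order $L$ or larger, but not the thermodynamic limit taken first. We have also not extracted from (\ref{S}) the singularities expected when holes reach the bottom of the band, the first of them at $\omega=1/\lambda$. They would give an exact test of the mobile impurity description of open systems \cite{Eliens}.

\begin{table}[h]
\begin{tabular}{lccc}
\hline
Process & $\Delta N$ & Exponent $x$ & Theorems\\
\hline
Quench $\mu_0\to\mu$ & $0$ & $(\mu_0-\mu)^2/8\lambda$ & 1, 2, 3\\
Emission with quench & $-1$ & $(\mu_0-\mu+2\lambda)^2/8\lambda$ & 1, 2, 3\\
Hole Green function & $-1$ & $\lambda/2$ & 1, 2, 3\\
Particle Green function & $+1$ & $\lambda/2$ & 1, 4\\
Absorption with quench & $+1$ & $(\mu-\mu_0+2\lambda)^2/8\lambda$ & 1\\
\hline
\end{tabular}
\caption{Boundary exponents at $q=0$ and the theorems which establish them.}
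\label{tab}
\end{table}

\end{document}
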